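\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textit{#1}\ }

\title{The Pareto Secretary Problem via Moser's Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Pareto secretary problem, $n$ i.i.d.\ points of $\mathbb R^d$ are revealed in turn, and one must stop at a point that no other point dominates. Let $M_n$ be the expected number of such points. For fixed $d\ge2$, and for either independent continuous coordinates or a fixed nonsingular Gaussian distribution, Cristi, Kong, and Zhang showed that the least failure probability is asymptotic to $2/(M_n\log M_n)$, and that coordinate ranks suffice to attain it. We give a short, self-contained proof of this theorem, including its constant. Both bounds come from a weighted form of Moser's recursion. One deterministic rank rule, which depends only on $n$ and $d$ and scores points by an explicit formula, is asymptotically optimal for all these distributions. The three Gaussian estimates that we need follow from monotone convergence, a Chernoff bound, and Chebyshev's inequality.
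\end{abstract}

\section{Introduction}

When candidates are compared by a single criterion, no stopping rule finds the best one reliably. The optimal success probability tends to $1/e$ if only ranks are seen, and to about $0.58$ if values from a known continuous distribution are seen~\cite{GM66}.

With several criteria, it is natural to be satisfied with any candidate whom no other candidate matches in every criterion and beats in one. Such a candidate is called \emph{Pareto maximal}. A large sample may contain many of them, and the failure probability can then tend to zero. Cristi, Kong, and Zhang~\cite{CKZ26} determined how fast it does so. We give a simpler proof of their result.

\subsection{Main result}

Fix $d\ge2$. Suppose that the observations have independent continuous coordinates, or are Gaussian with a fixed positive definite covariance matrix. Write $M_n$ for the expected number of Pareto-maximal points among $n$ observations, and $p_n^\star$ for the best probability of stopping at one. The main theorem of~\cite{CKZ26} (Theorems~4.1 and~6.2 there) is that
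\[
1-p_n^\star\sim\frac{2}{M_n\log M_n},
\]
whether the decision maker knows the distribution and sees values, or sees only coordinate ranks and knows neither the marginals nor the correlations.

We prove this as Theorem~\ref{thm:main}, together with the leading term of $M_n$ and uniformity over the marginals. The rules constructed in~\cite{CKZ26} for the different settings are replaced here by a single rank rule.

\subsection{Proof overview}

Let $q(z)$ be the probability that a fresh observation $Z$ dominates $z$. For $v$ near $1/n$, we have $\Prb\{q(Z)\le v\}\approx M_nv$. Stopping at a so far undominated point $z$ with $m$ observations to come fails with probability about $mq(z)$. If earlier domination is ignored, the optimal loss $V_m$ with $m$ observations left should therefore satisfy
\begin{equation}\label{eq:moser}
V_{m+1}\approx\E\min\{V_m,mq(Z)\}\approx V_m-\frac{M_nV_m^2}{2m},
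\qquad\text{or}\qquad
\frac1{V_{m+1}}-\frac1{V_m}\approx\frac{M_n}{2m}.
\end{equation}
The last $o(n/M_n)$ observations rarely include a maximal point. Summing over $n/M_n\le m\le n$ thus suggests $1/V_n\approx\frac12M_n\log M_n$. We turn this calculation into a proof by checking a one-step inequality in each direction, against explicit solutions of~\eqref{eq:moser}.

The upper bound has two further ingredients. First, earlier observations must dominate only a small part of the acceptance region. If $q\le v$ on that region, the expected fraction they dominate is at most $nv$, for any distribution. We cap the threshold so that $nv\to0$. Concentration then needs only a crude bound on the fraction dominated by one point, and a single inner-product inequality supplies it.

Second, the rule must work from ranks. We replace the orthant probability $q$ by Savage's upper bound $Q$, the Gaussian density divided by a product of linear forms. The two have the same lower tail to first order, and the effect of estimation errors on $Q$ can be read from its formula.

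\subsection{Related work}

Gnedin~\cite{Gne83} showed that a cutoff rule stops at a Pareto-maximal point with probability tending to one under two independent rankings. For an arbitrary partial order in random arrival order, Freij and W\"astlund~\cite{FW10} guarantee success probability $1/e$. The only earlier proof of the sharp rate that we know is that of~\cite{CKZ26}.

Our framework comes from that paper. This includes the use of $q$, the reduction to Gaussian coordinates, the polar representation of $q$, the removal of a final segment in the lower bound, and the design of a threshold rule that learns marginals and correlations from the first half of the sample. The form of the one-step estimates~\eqref{eq:cost} and~\eqref{eq:rate}, and the observation that a low-risk point lies close to any typical point dominating it, also appear there.

What changes is how each part is proved. The two recursions replace a truncated stopping time with two applications of Cauchy--Schwarz, and a summation against survival probabilities in several time ranges \cite[Theorems~4.2 and~4.3]{CKZ26}. One monotone limit replaces the separate tail estimates inside and outside a dual cone \cite[Theorem~B.1]{CKZ26}. The first-moment argument removes the quantitative Laplace expansion, the growing sets of directions, and the cone-volume computation \cite[Lemmas~B.3--B.5]{CKZ26}. Scoring by $Q$ removes the binomial confidence bounds, the Gaussian comparison inequality, and the perturbation of orthant integrals \cite[Lemmas~B.8--B.10]{CKZ26}. We use no result of~\cite{CKZ26}.

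The tools are classical. The recursion $V_{m+1}=V_m-V_m^2/2$ for stopping uniform variables is due to Moser~\cite{Mos56}; Gnedin~\cite{Gne26} gives a recent account. The inequality $q\le Q$ is due to Savage~\cite{Sav62}, and its asymptotic version is used in the analysis of~\cite{CKZ26}. Our tail computation is an instance of Breiman's argument for products of independent variables~\cite{Bre65}. Truncated normal scores are standard in the estimation of Gaussian copulas~\cite{LLW09}.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:stopping} proves the theorem from three lemmas, and Section~\ref{sec:discussion} comments on its scope. The lemmas are proved in Appendix~\ref{app:estimates}.

\section{Model and Information Settings}\label{sec:model}

\subsection{Model}

Let $Z_1,\ldots,Z_n$ be independent with distribution $F$ on $\mathbb R^d$, and let $Z$ be a further independent copy. We write $z\prec y$, and say that $y$ \emph{dominates} $z$, if $y-z\in[0,\infty)^d$ and $y\ne z$. An observation is \emph{maximal} if none of $Z_1,\ldots,Z_n$ dominates it, and \emph{currently maximal} if no earlier one does.

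A rule is a stopping time $\tau\in\{1,\ldots,n,\infty\}$ for $\mathcal H_s=\sigma(Z_1,\ldots,Z_s)$. Its success probability $p(\tau)$ is the probability that $\tau\le n$ and $Z_\tau$ is maximal. Randomized rules are mixtures of these and do no better. The \emph{domination risk} of $z$ is $q(z)=\Prb\{z\prec Z\}$. Given $\mathcal H_s$, a later observation dominates $Z_s$ with probability $1-(1-q(Z_s))^{n-s}$. By symmetry, each observation is maximal with probability
\begin{equation}\label{eq:Mn}
M_n/n=\E\left[(1-q(Z))^{n-1}\right].
\end{equation}

\subsection{Information Settings}

Let $p_n^\star(F)$ be the supremum of $p(\tau)$ over all rules. Let $p^\star_{n,\mathrm{rank}}(F)$ be the supremum over \emph{rank-based} rules, which see only the comparisons between observations within each coordinate. In both suprema the rule may depend on $F$.

For a positive definite correlation matrix $\Sigma$, let $\mathcal F_\Sigma$ consist of the distributions obtained from $\mathcal N_d(0,\Sigma)$ by applying a strictly increasing map to each coordinate. It contains every Gaussian distribution with correlation matrix $\Sigma$. The class $\mathcal F_I$ contains every product of continuous distributions $F_1,\ldots,F_d$. Indeed, their quantile functions are strictly increasing, so we may use the maps $F_k^{-1}\circ\Phi$, where $\Phi$ is the standard normal distribution function.

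These maps change neither $M_n$ nor the success probability of a rank-based rule. Also, any rule for $F\in\mathcal F_\Sigma$ can be run on Gaussian data by first applying the maps. A lower bound on failure for all rules, and an upper bound for a rank-based rule, thus pass unchanged from $\mathcal N_d(0,\Sigma)$ to all of $\mathcal F_\Sigma$. In the proofs we take $F=\mathcal N_d(0,\Sigma)$.

\paragraph{Additional notation.}
Put
\begin{equation}\label{eq:a}
a_\Sigma=\frac{\det\Sigma}{(d-1)!}\int_{(0,\infty)^d}w^{(1)}\cdots w^{(d)}\,e^{-w^{\mathsf T}\Sigma w/2}\,dw,
\qquad L=\log n,\qquad M=a_\Sigma L^{d-1}.
\end{equation}
The coefficient $a_\Sigma$ is positive and continuous in $\Sigma$, and $a_I=1/(d-1)!$. A quantity is \emph{negligible} if it is $O(L^{-j})$ for every fixed $j$. The letter $c$ denotes positive constants. These and all implied constants may depend on $d$, $\Sigma$, and a fixed $\eps$. Inequalities are asserted for all sufficiently large $n$.

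\section{Optimal Stopping}\label{sec:stopping}

\begin{theorem}\label{thm:main}
Fix $d\ge2$ and a positive definite correlation matrix $\Sigma$. Uniformly over $F\in\mathcal F_\Sigma$, we have $M_n\sim a_\Sigma(\log n)^{d-1}$ and
\[
1-p_n^\star(F)\sim1-p^\star_{n,\mathrm{rank}}(F)\sim\frac2{M_n\log M_n}
\sim\frac{2}{a_\Sigma(d-1)(\log n)^{d-1}\log\log n}.
\]
A deterministic rank-based rule that depends only on $n$ and $d$ attains this asymptotic.
\end{theorem}

For independent continuous coordinates, the last expression is $2(d-2)!/[(\log n)^{d-1}\log\log n]$.

\subsection{Domination Risk}

Let $f_\Sigma$ be the density of $\mathcal N_d(0,\Sigma)$, and define
\[
g_\Sigma(z)=\prod_{k=1}^d\max\{(\Sigma^{-1}z)^{(k)},0\},\qquad
Q_\Sigma(z)=\frac{f_\Sigma(z)}{g_\Sigma(z)}\in(0,\infty].
\]
We drop the subscript when it is the true matrix. Write $H(v)=\Prb\{q(Z)\le v\}$. The first lemma says that small values of $q$ and $Q$ have the same, nearly uniform, distribution.

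\begin{lemma}\label{lem:tail}
We have $q\le Q$ and $M_n\sim M$. Uniformly for $L^{-2d}\le nv\le L$,
\[
H(v)\sim\Prb\{Q(Z)\le v\}\sim Mv,\qquad
\int_0^vH(x)\,dx\sim\E\left[q(Z)\ind\{q(Z)\le v\}\right]\sim\frac{Mv^2}2.
\]
\end{lemma}

The second says that the sample dominates little of the region $\{Q\le v\}$. Let
\[
D_v(y)=\Prb\{Z\prec y\mid Q(Z)\le v\}
\]
be the fraction of this region that the point $y$ dominates.

\begin{lemma}\label{lem:cover}
Fix $\eps\in(0,1)$. Then $\Prb\{\sum_{i=1}^nD_v(Z_i)>\eps\}$ is negligible, uniformly for $0<nv\le\eps/4$.
\end{lemma}

\subsection{Lower Bound}

\begin{proposition}\label{prop:lower}
We have $1-p_n^\star(F)\ge(2-o(1))/(M\log M)$.
\end{proposition}

\begin{proof}
Let $\ell=\lceil n/(M\log^2M)\rceil$. Charge a rule $\tau$ the loss
\[
Y=\begin{cases}1-(1-q(Z_\tau))^{n-\tau},&\tau\le n-\ell,\\ 1/M,&\tau>n-\ell.\end{cases}
\]
In the first case, $Y$ is at most the conditional failure probability. In the second, either the rule fails or one of the last $\ell$ observations is maximal. By~\eqref{eq:Mn},
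\begin{equation}\label{eq:relax}
\E Y\le1-p(\tau)+\frac1M\cdot\frac{\ell M_n}n=1-p(\tau)+O\left(\frac1{M\log^2M}\right).
\end{equation}

\proofstep{One step.}
Fix $\eps\in(0,1)$. For $\ell\le m\le n$, set
\[
\frac1{V_m}=M+\frac{(1+\eps)M}2\sum_{j=\ell}^{m-1}\frac1j,\qquad \xi_m=1-(1-q(Z))^m.
\]
Then $V_n\sim2/[(1+\eps)M\log M]$, and $V_m-V_{m+1}\sim(1+\eps)MV_m^2/(2m)$ uniformly for $\ell\le m<n$. Put $\rho=1/(1-1/M)$. If $\xi_m\le x\le1/M$, then $mq(Z)\le-\log(1-x)\le\rho x$. Since $V_n\le nV_m/m\le\log^2M$, Lemma~\ref{lem:tail} gives, uniformly in $m$,
\[
V_m-\E\min\{V_m,\xi_m\}=\int_0^{V_m}\Prb\{\xi_m\le x\}\,dx
\le\int_0^{V_m}H(\rho x/m)\,dx\sim\frac{MV_m^2}{2m}.
\]
Hence $\E\min\{V_m,\xi_m\}\ge V_{m+1}$.

\proofstep{Induction.}
We claim that a rule still waiting with $m\ge\ell$ observations unseen has conditional expected loss at least $V_m$. For $m=\ell$, its loss is $1/M=V_\ell$. With $m+1$ unseen, accepting the next observation costs a copy of $\xi_m$ independent of the past, and rejecting it costs at least $V_m$. The one-step inequality completes the induction. Thus $\E Y\ge V_n$ for every rule. Combine this with~\eqref{eq:relax} and let $\eps\downarrow0$.
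\end{proof}

\subsection{Time-Dependent Threshold Rule}

Let $n\ge4$, $N=\lfloor n/2\rfloor$, and $T=(2L-\sqrt L)^{1/2}$. The rule rejects the first $N$ observations and uses them to form
\begin{align*}
\widehat\Sigma_{jk}&=\sin\Bigg(\frac{\pi}{2\lfloor n/4\rfloor}\sum_{i=1}^{\lfloor n/4\rfloor}
\sgn\big(Z_{2i}^{(j)}-Z_{2i-1}^{(j)}\big)\sgn\big(Z_{2i}^{(k)}-Z_{2i-1}^{(k)}\big)\Bigg),\\
h_k(x)&=\Phi^{-1}\Big(\tfrac1N\#\{i\le N:Z_i^{(k)}<x\}\Big),\qquad
\widehat z=\big(h_1(z^{(1)}),\ldots,h_d(z^{(d)})\big).
\end{align*}
Call $z$ \emph{eligible} if $\widehat\Sigma$ is positive definite and, for every $k$,
\[
|\widehat z^{(k)}|\le T\qquad\text{and}\qquad(\widehat\Sigma^{-1}\widehat z)^{(k)}\ge1.
\]
The \emph{score} of an eligible point is $S(z)=a_{\widehat\Sigma}L^{d-1}Q_{\widehat\Sigma}(\widehat z)$. Other points have score $\infty$. The score of an observation is determined by coordinate comparisons, and it estimates $MQ$.

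\begin{lemma}\label{lem:ranks}
There is an event $\mathcal E\in\mathcal H_N$ with $\Prb\{\mathcal E^c\}$ negligible such that, uniformly on $\mathcal E$,
\begin{enumerate}
\item[(a)] $S(z)\sim MQ(z)$, uniformly over eligible $z$;
\item[(b)] given the initial sample and $Q(Z)\le v$, the point $Z$ is eligible with probability $1-o(1)$, uniformly for $L^{-2d}\le nv\le1$.
\end{enumerate}
\end{lemma}

The thresholds $u_m$ come from~\eqref{eq:moser}, with $b_m$ in the role of $1/(MV_m)$ and with a cap $\bar u$:
\begin{equation}\label{eq:thresholds}
\bar u=\frac{L^{d-1}}{n\log L},\qquad b_0=L^{-d},\qquad
u_m=\min\left\{\bar u,\frac1{(m+1)b_m}\right\},\qquad
b_{m+1}=\left(1+\frac{u_m}2\right)b_m.
\end{equation}
Our rule is
\begin{equation}\label{eq:rule}
\tau=\inf\{N<s\le n:Z_s\text{ is currently maximal and }S(Z_s)\le u_{n-s}\},
\end{equation}
with $\tau=\infty$ if there is no such $s$.

We need two facts about the thresholds:
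\begin{equation}\label{eq:threshold-facts}
\frac1{nL}\le u_m\le\bar u\quad(0\le m<n),\qquad
b_{n-N}\ge\left(\tfrac12-o(1)\right)\log M.
\end{equation}
Since $b_{m+1}-b_m\le1/(2m+2)$, we have $b_m\le L$ for $m\le n$, which gives the first. For the second, let $m_0=\lceil(\log L)^2/\bar u\rceil=o(n)$. If $u_m=\bar u$ for all $m<m_0$, then $b_{m_0}\ge L^{-d}e^{(\log L)^2/4}>L$, a contradiction. As $(m+1)b_m$ increases, the cap is therefore inactive for all $m\ge m_0$. For these $m$, we have $b_{m+1}-b_m=1/(2m+2)$. Sum over $m_0\le m<n-N$ and use $\log(n/m_0)\sim\log M$.

\subsection{Upper Bound}

\begin{proposition}\label{prop:upper}
The rule~\eqref{eq:rule} satisfies $1-p(\tau)\le(2+o(1))/(M\log M)$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1/4)$. For $N<s\le n$, write $m=n-s$, and let $A_s$ be the event that $Z_s$ meets both conditions in~\eqref{eq:rule}. By~\eqref{eq:threshold-facts}, we have $cL^{-d}\le nu_m/M=o(1)$ uniformly in $m$. All three lemmas therefore apply when $v$ is within a constant factor of $u_m/M$.

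\proofstep{Cost and rate of selection.}
On $\mathcal E\cap A_s$, Lemma~\ref{lem:ranks}(a) gives $q(Z_s)\le Q(Z_s)\le(1+o(1))u_m/M$. By Lemma~\ref{lem:tail}, on $\mathcal E$,
\begin{equation}\label{eq:cost}
q(Z_s)\ind_{A_s}\le(1+\eps)\frac{u_m}M,\qquad
\E\left[q(Z_s)\ind_{A_s}\mid\mathcal H_{s-1}\right]\le(1+\eps)\frac{u_m^2}{2M}.
\end{equation}
Now put $v=(1-\eps)u_m/M$ and $B_s=\{\sum_{i<s}D_v(Z_i)>\eps\}\in\mathcal H_{s-1}$. The number $v$ is deterministic, so $\max_s\Prb\{B_s\}$ is negligible by Lemma~\ref{lem:cover}. On $\mathcal E$, every eligible point of $\{Q\le v\}$ has score at most $u_m$, and the ineligible fraction of this region is $o(1)$. Outside $B_s$, earlier observations dominate a fraction at most $\eps$ of it. Hence, on $\mathcal E\setminus B_s$,
\begin{equation}\label{eq:rate}
\Prb\{A_s\mid\mathcal H_{s-1}\}\ge(1-\eps-o(1))\Prb\{Q(Z)\le v\}\ge(1-2\eps)u_m.
\end{equation}

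\proofstep{One step.}
Define
\[
W_m=\frac{1+\eps}{(1-4\eps)Mb_m},\qquad G_s=\big(W_m-mq(Z_s)\big)\ind_{A_s}.
\]
Thus $G_s$ is the saving from selecting at time $s$ when continuing costs $W_m$. Since $mu_m\le1/b_m$, the first bound in~\eqref{eq:cost} shows that $G_s\ge0$ on $\mathcal E$. The second, with~\eqref{eq:rate}, shows that on $\mathcal E\setminus B_s$,
\[
\E[G_s\mid\mathcal H_{s-1}]\ge(1-2\eps)W_mu_m-\tfrac12(1-4\eps)W_mu_m
=\tfrac12W_mu_m\ge W_m-W_{m+1},
\]
where the last inequality follows from~\eqref{eq:thresholds}. So on all of $\mathcal E$,
\begin{equation}\label{eq:drift}
\E[W_m-W_{m+1}-G_s\mid\mathcal H_{s-1}]\le(W_m-W_{m+1})\ind_{B_s}.
\end{equation}

\proofstep{Telescoping.}
Let $Y=(n-\tau)q(Z_\tau)$ if $\tau\le n$, and $Y=W_0$ otherwise. The rule selects only currently maximal points, and $1\le W_0=O(L)$. Hence $1-p(\tau)\le\Prb\{\mathcal E^c\}+\E[Y\ind_{\mathcal E}]$. For every outcome,
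\[
Y=W_{n-N}+\sum_{s=N+1}^n\ind\{\tau\ge s\}\,(W_{n-s}-W_{n-s+1}-G_s).
\]
The event $\mathcal E\cap\{\tau\ge s\}$ belongs to $\mathcal H_{s-1}$, and the positive differences $W_m-W_{m+1}$ sum to at most $W_0$. Therefore~\eqref{eq:drift} gives
\[
1-p(\tau)\le W_{n-N}+\Prb\{\mathcal E^c\}+W_0\max_s\Prb\{B_s\}.
\]
The last two terms are negligible. Bound $W_{n-N}$ by~\eqref{eq:threshold-facts} and let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rule~\eqref{eq:rule} is deterministic and rank-based, and it depends only on $n$ and $d$. Thus $p(\tau)\le p^\star_{n,\mathrm{rank}}(F)\le p_n^\star(F)$. By Propositions~\ref{prop:lower} and~\ref{prop:upper}, all three failure probabilities are asymptotic to $2/(M\log M)$. Lemma~\ref{lem:tail} gives $M_n\sim M$, and Section~\ref{sec:model} transfers the bounds to $\mathcal F_\Sigma$.
\end{proof}

\section{Discussion}\label{sec:discussion}

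The recursion accounts for each part of $2/(M_n\log M_n)$. The factor $M_n$ is the density of small risks, the $2$ is the constant in Moser's problem, and $\log M_n$ is the harmonic sum over the useful times. The lower bound uses only the tail of $q$. The upper bound also needs that no typical point dominates much of the acceptance region, and that the risk can be learned from ranks.

We have not revisited the other results of~\cite{CKZ26}, which concern fixed cutoffs, arbitrary dependence, singular covariances, and the minimax value of ranks. As in that paper, our asymptotics are for fixed $d$ and $\Sigma$.

\appendix
\section{Gaussian Probability Estimates}\label{app:estimates}

Norms and angles in this appendix refer to the inner product $\langle z,y\rangle=z^{\mathsf T}\Sigma^{-1}y$. Write $Z=R\Theta$ with $R=\|Z\|$. The direction $\Theta$ is uniform on the unit sphere and independent of $R$. In terms of the decreasing function
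\[
\psi(r)=f(0)\,r^{-d}e^{-r^2/2},
\]
the density of $R$ is $\kappa r^{2d-1}\psi(r)$ for a constant $\kappa$, and $\Prb\{R\ge r\}\sim\kappa r^{2d-2}\psi(r)$ as $r\to\infty$. The solution of $\psi(r)=v$ has $r^2\sim2\log(1/v)$, so
\begin{equation}\label{eq:radial}
P(v):=\Prb\{\psi(R)\le v\}\sim2^{d-1}\kappa\,v\log^{d-1}(1/v),\qquad v\downarrow0.
\end{equation}
Since $g$ is homogeneous of degree $d$, we have $Q(Z)=\psi(R)/g(\Theta)$.

\subsection*{Tail of the domination risk}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For a unit vector $\theta$, write the points dominating $r\theta$ as $r\theta+y/r$. This gives
\[
q(r\theta)=\frac{\psi(r)}{\gamma_r(\theta)},\qquad
\frac1{\gamma_r(\theta)}=\int_{[0,\infty)^d}\exp\left(-\langle\theta,y\rangle-\frac{\|y\|^2}{2r^2}\right)dy.
\]
Each $\gamma_r$ is positive and continuous on the sphere, hence bounded. By monotone convergence, $\gamma_r(\theta)\downarrow g(\theta)$ as $r\uparrow\infty$. This holds for every $\theta$, since the limiting integral is infinite exactly when $g(\theta)=0$. In particular, $q\le Q$.

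\proofstep{The tail.}
Fix $r$. As $q$ is bounded away from zero on the ball of radius $r$, all small $v$ satisfy
\[
\{\psi(R)\le vg(\Theta)\}=\{Q(Z)\le v\}\subseteq\{q(Z)\le v\}\subseteq\{\psi(R)\le v\gamma_r(\Theta)\}.
\]
The outer events have probabilities $\E[P(vg(\Theta))]$ and $\E[P(v\gamma_r(\Theta))]$. After division by $P(v)$, these tend to $\E g(\Theta)$ and $\E\gamma_r(\Theta)$, by~\eqref{eq:radial} and bounded convergence. Letting $r\to\infty$, we obtain
\begin{equation}\label{eq:tail}
H(v)\sim\Prb\{Q(Z)\le v\}\sim P(v)\,\E g(\Theta)\sim a_\Sigma v\log^{d-1}(1/v).
\end{equation}
To check the constant, note that $\E R^d=2^{d-1}\kappa f(0)(d-1)!$. Independence and the substitution $z=\Sigma w$ then give
\[
2^{d-1}\kappa\,\E g(\Theta)=\frac{\E g(Z)}{f(0)(d-1)!}
=\frac1{(d-1)!}\int_{\mathbb R^d}g(z)e^{-\|z\|^2/2}\,dz=a_\Sigma.
\]

\proofstep{Moments.}
By~\eqref{eq:tail} and monotonicity of $H$, the ratio $H(tv)/H(v)$ tends to $t$ as $v\downarrow0$, and it is at most $c(1+t)$ for all $t>0$ and small $v$. Dominated convergence gives $\int_0^vH\sim vH(v)/2$. The same asymptotic follows for $\E[q(Z)\ind\{q(Z)\le v\}]=vH(v)-\int_0^vH$. Likewise, \eqref{eq:Mn} gives
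\[
M_n=(n-1)\int_0^n(1-t/n)^{n-2}H(t/n)\,dt\sim nH(1/n)\int_0^\infty te^{-t}\,dt\sim M.
\]
Finally, $\log(1/v)\sim L$ uniformly in the stated range.
\end{proof}

The other two proofs share three facts. The event $\{Q(Z)\le v\}$ is contained in $\{\psi(R)\le v\max_{\|\theta\|=1}g(\theta)\}$. The latter is independent of $\Theta$, and its probability has the same order by~\eqref{eq:radial} and~\eqref{eq:tail}. So for $0<v\le1/n$ and every measurable set $J$ of directions,
\begin{equation}\label{eq:directions}
\Prb\{\Theta\in J\mid Q(Z)\le v\}\le c\,\Prb\{\Theta\in J\}.
\end{equation}
Recall that $T^2=2L-\sqrt L$. Since $n\psi(T)\to\infty$, the same containment shows that
\begin{equation}\label{eq:inner}
Q(z)\le1/n\quad\Longrightarrow\quad\|z\|\ge T\ \text{ and }\ \Sigma^{-1}z\in(0,\infty)^d.
\end{equation}
Lastly, with $T'=(2L+\sqrt L)^{1/2}$, the radial tail shows that
\begin{equation}\label{eq:outer}
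n\Prb\{R>T'\}=O\big(L^{d/2}e^{-\sqrt L/2}\big)\quad\text{is negligible.}
\end{equation}

\subsection*{Domination by the sample}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Fubini's theorem and $q\le Q$ give
\[
\E D_v(Z_i)=\E[q(Z)\mid Q(Z)\le v]\le v.
\]
Suppose that $\|y\|\le T'$, $Q(z)\le v$, and $z\prec y$. By~\eqref{eq:inner},
\[
\langle z,y\rangle-\|z\|^2=(\Sigma^{-1}z)^{\mathsf T}(y-z)\ge0.
\]
The cosine of the angle between $z$ and $y$ is thus at least $\|z\|/\|y\|\ge T/T'=1-O(L^{-1/2})$. So the direction of $z$ lies in a cap of radius $O(L^{-1/4})$ around that of $y$. Because $d\ge2$, this cap has probability $O(L^{-1/4})$, and~\eqref{eq:directions} gives $D_v(y)\le\eta:=cL^{-1/4}$.

The variables $X_i=D_v(Z_i)\ind\{\|Z_i\|\le T'\}$ are therefore independent, lie in $[0,\eta]$, and have mean at most $v$. Using $e^x\le1+2x$ on $[0,1]$ and $nv\le\eps/4$, we get
\[
\Prb\Big\{\sum_{i=1}^nX_i>\eps\Big\}\le e^{-\eps/\eta}\big(\E e^{X_1/\eta}\big)^n
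\le e^{(2nv-\eps)/\eta}\le e^{-\eps/(2\eta)}.
\]
This is negligible. By~\eqref{eq:outer}, so is the probability that $X_i\ne D_v(Z_i)$ for some $i$.
\end{proof}

\subsection*{Estimation from ranks}

\begin{proof}[Proof of Lemma~\ref{lem:ranks}]
Put $\delta=1/L$. Let $\mathcal E$ be the event that, for all $j$ and $k$,
\[
|\widehat\Sigma_{jk}-\Sigma_{jk}|\le\delta^2,\qquad
|h_k(t)-t|\le\delta\quad\text{for all }t\in\delta\mathbb Z\text{ with }|t|\le T+3\delta.
\]

\proofstep{Probability of $\mathcal E$.}
Sheppard's formula~\cite{She99} states that the product of the signs of a centered Gaussian pair with correlation $\rho$ has mean $(2/\pi)\arcsin\rho$. The differences $Z_{2i}-Z_{2i-1}$ are independent and have correlation matrix $\Sigma$. By Chebyshev's inequality, the first condition fails with probability $O(L^4/n)$.

For a grid point $t$, let $p=\Phi(-|t|)$. Since $t^2\le2L-\sqrt L+o(1)$, we have $Np\ge e^{\sqrt L/3}$. Also $|\Phi(t\pm\delta)-\Phi(t)|\ge c\delta p$, by symmetry and because $(\log\Phi)'$ is bounded away from zero on $(-\infty,1]$. The frequency defining $h_k(t)$ has mean $\Phi(t)$ and variance at most $p/N$. Chebyshev's inequality gives
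\[
\Prb\{|h_k(t)-t|>\delta\}=O\left(\frac1{\delta^2Np}\right)=O\big(L^2e^{-\sqrt L/3}\big).
\]
There are $O(L^{3/2})$ grid points, so $\Prb\{\mathcal E^c\}$ is negligible.

\proofstep{Accuracy of the score.}
Work on $\mathcal E$, where $\widehat\Sigma$ is positive definite. Since $h_k$ is nondecreasing, $|h_k(x)-x|\le2\delta$ when $|x|\le T+2\delta$, and $|h_k(x)|>T$ for all other $x$. If $|\widehat z^{(k)}|\le T$ for all $k$, then $z=O(\sqrt L)$ and $\widehat z-z=O(1/L)$. As $\widehat\Sigma^{-1}-\Sigma^{-1}=O(L^{-2})$, it follows that
\begin{equation}\label{eq:plug-in}
\widehat\Sigma^{-1}\widehat z-\Sigma^{-1}z=O(L^{-1}),\qquad
\widehat z^{\mathsf T}\widehat\Sigma^{-1}\widehat z-z^{\mathsf T}\Sigma^{-1}z=O(L^{-1/2}).
\end{equation}
The second estimate gives $f_{\widehat\Sigma}(\widehat z)\sim f(z)$. If $z$ is eligible, each factor of $g_{\widehat\Sigma}(\widehat z)$ is at least one, so the first gives $g_{\widehat\Sigma}(\widehat z)\sim g(z)$. By continuity, $a_{\widehat\Sigma}\sim a_\Sigma$. This proves~(a).

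\proofstep{Eligibility.}
Condition on $Q(Z)\le v$, an event of probability $(1+o(1))Mv\ge L^{-2d}/n$. By~\eqref{eq:inner} and~\eqref{eq:outer}, we have $T\le R\le T'$ with conditional probability $1-o(1)$. By the previous step, $Z$ is eligible if $|Z^{(k)}|\le T-2\delta$ and $(\Sigma^{-1}Z)^{(k)}\ge2$ for all $k$. An ineligible $Z$ with $T\le R\le T'$ therefore satisfies, for some $k$,
\[
|\Theta^{(k)}|>\frac{T-2\delta}{T'}=1-o(1)\qquad\text{or}\qquad0<(\Sigma^{-1}\Theta)^{(k)}<\frac2T=o(1).
\]
The coordinate $\Theta^{(k)}$ is the inner product of $\Theta$ with the $k$th column of $\Sigma$, which is a unit vector. As $d\ge2$, we have $|\Theta^{(k)}|<1$ almost surely. Both displayed events thus have unconditional probability $o(1)$, and~\eqref{eq:directions} proves~(b).
\end{proof}

\end{document}
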